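\documentclass[a4paper,10pt,parskip=half]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defs}{\coloneqq}
\newcommand{\ol}{\overline}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\ddtau}{\frac{\mathrm{d}}{\mathrm{d}\tau}}
\newcommand{\tmax}{T_{\max}}
\newcommand{\intom}{\int_\Omega}
\newcommand{\Ombar}{\ol\Omega}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\setkomafont{title}{\normalfont\Large}
\title{The exact range of blow-up in a parabolic--elliptic Keller--Segel system with logistic-type dampening}
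\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\KOMAoptions{abstract=true}
\begin{abstract}
\noindent
We determine all $n\ge1$, $\lambda\ge0$, $\mu>0$ and $\kappa>1$ for which the Neumann problem for
\begin{align}\tag{$\star$}
 \begin{cases}
  u_t=\Delta u-\nabla\cdot(u\nabla v)+\lambda u-\mu u^\kappa,\\
  0=\Delta v-\ol m(t)+u,\quad \ol m(t)=\frac1{|\Omega|}\intom u(\cdot,t)
 \end{cases}
\end{align}
in a ball $\Omega\subset\R^n$ has a positive solution blowing up in finite time. This is the case if and only if
\[
 n\ge2,\quad \kappa\in(1,2)\qquad\text{or}\qquad n\ge3,\quad\kappa=2,\quad\mu<\frac{n-2}{n}.
\]
In particular, no subquadratic power prevents blow-up in the plane. The initial mass may be any number larger than $8\pi$ if $n=2$ and any positive number if $n\ge3$.

For $\kappa<2$, the main step is an upper barrier for the derivative, with respect to $r^2$, of the reciprocal of the mean of $u$ over $B_r(0)$. It forces $u(0,t)$ to grow so fast that the dampening has no time to act. For $\kappa=2$, a topological argument yields solutions which near the origin follow the spatially constant blow-up.\\[2pt]
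\textbf{Key words:} chemotaxis; logistic source; finite-time blow-up; critical exponent\\
\textbf{MSC (2020):} 35B44 (primary); 35B33, 35B50, 92C17 (secondary)
\end{abstract}

\section{Introduction}
Whether cells attracted by their own signal can aggregate into a singularity is the central question about the models of Keller and Segel \cite{KS}. In the absence of proliferation and death, the answer for radial solutions of the parabolic--elliptic versions has long been known \cite{JL,Nagai}: blow-up never happens in one dimension, requires a mass above $8\pi$ in two dimensions, and occurs at every mass in higher dimensions.

Here we ask how much density-dependent mortality is needed to exclude blow-up. We consider
\begin{align}\label{prob}
 \begin{cases}
  u_t=\Delta u-\nabla\cdot(u\nabla v)+\lambda u-\mu u^\kappa&\text{in }\Omega\times(0,\tmax),\\
  0=\Delta v-\ol m(t)+u,\quad \ol m(t)\defs\frac1{|\Omega|}\intom u(\cdot,t)&\text{in }\Omega\times(0,\tmax),\\
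  \partial_\nu u=\partial_\nu v=0&\text{on }\partial\Omega\times(0,\tmax),\\
  u(\cdot,0)=u_0&\text{in }\Omega,
 \end{cases}
\end{align}
where throughout $\Omega\defs B_R\defs B_R(0)\subset\R^n$, $R>0$, $\lambda\ge0$, $\mu>0$ and $\kappa>1$.

For the closely related system with second equation $0=\Delta v-v+u$, Tello and Winkler \cite{TW} obtained global solutions if $\kappa>2$ or if $\kappa=2$ and $\mu>\frac{n-2}n$, and Kang and Stevens \cite{KaSt} added the case of equality. In the opposite direction, Winkler \cite{W11} found blow-up in \eqref{prob} for $n\ge5$ and $\kappa<\frac32+\frac1{2(n-1)}$. After extensions to lower dimensions in \cite{W18,BFL}, Fuest \cite{F21} reached the ranges
\begin{align}\label{eq:fuest}
 n\ge3,\quad\kappa<\min\Big\{2,\frac n2\Big\}\qquad\text{and}\qquad n\ge5,\quad\kappa=2,\quad\mu<\frac{n-4}n .
\end{align}

More recently, Liu, Wang and Zhou \cite{LWZ} constructed blow-up solutions of the Cauchy problem in $\R^3$ with $\lambda=0$, $\kappa=2$ and any $\mu<\frac13$. They also point out, without carrying this out, that their method extends to higher dimensions and to $\kappa<2$ in $\R^3$, and they expect a version for bounded domains. The transfer to balls is still treated as unproved in \cite{F26}.

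None of these results concerns the plane. There, certain slightly subquadratic dampening terms still ensure boundedness \cite{Xiang}. To our knowledge, blow-up with $\kappa>1$ has only been obtained when $\mu$ is replaced by a function vanishing at the origin; see \cite{F20,BFL} and, for the fully parabolic system, \cite{FLM}.

\paragraph{Main results.}
We settle all remaining cases for \eqref{prob}. Let $m_\star\defs8\pi$ if $n=2$ and $m_\star\defs0$ if $n\ge3$.

\begin{theorem}\label{th:main}
Let $n\ge1$. There is a positive $u_0\in C^0(\Ombar)$ for which the classical solution of \eqref{prob} blows up in finite time if and only if
\begin{subequations}
\begin{align}
 &n\ge2\quad\text{and}\quad\kappa\in(1,2)\label{eq:a}\\
 \text{or}\qquad&n\ge3,\quad\kappa=2\quad\text{and}\quad\mu\in\Big(0,\frac{n-2}n\Big).\label{eq:b}
\end{align}
\end{subequations}
In these cases, for each $m_0>m_\star$ one can choose $u_0$ smooth and radially symmetric with $\intom u_0=m_0$.
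\end{theorem}

In the subquadratic case, blow-up occurs for a large explicit class of data.

\begin{theorem}\label{th:sub}
Assume \eqref{eq:a} and let $m_0\ge m_1>m_\star$ and $K>0$. There is $r_\star\in(0,R)$ with the following property. Suppose that
\begin{align}\label{eq:u0}
 u_0\in C^3(\Ombar)\quad\text{is positive, radial and nonincreasing in }|x|,
\end{align}
that $\intom u_0\le m_0$, and that for some $\varrho\in(0,r_\star)$
\begin{align}\label{eq:conc}
 \int_{B_\varrho}u_0\ge m_1\qquad\text{and}\qquad
 \begin{cases}
  u_0\le K\varrho^{-2}\ \text{ in }B_\varrho&\text{if }n=2,\\
  |D^2u_0|\le K\varrho^{-n-2}\ \text{ in }B_\varrho&\text{if }n\ge3.
 \end{cases}
\end{align}
Then $\tmax<\infty$ and $u(0,t)\to\infty$ as $t\nearrow\tmax$.
\end{theorem}

For instance, if $\varphi\in C^3(\R^n)\cap L^1(\R^n)$ is positive, radial and nonincreasing with $\int_{\R^n}\varphi>m_\star$, then $u_0=\ell^{-n}\varphi(\cdot/\ell)$ leads to blow-up for all small $\ell>0$. For $\lambda=0$, the number $8\pi$ cannot be lowered (Remark~\ref{rm:8pi}). In the range \eqref{eq:fuest}, the criterion of \cite{F21} does not need the second condition in \eqref{eq:conc}. We do not know whether that condition can be dropped elsewhere.

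In the quadratic case, the data are not explicit, but we obtain the blow-up rate.

\begin{theorem}\label{th:quad}
Assume \eqref{eq:b} and let $m_0>0$. For every sufficiently small $T>0$ there is a positive radial $u_0\in C^\infty(\Ombar)$ with $\intom u_0=m_0$ such that $\tmax=T$ and
\[
 \lim_{t\nearrow T}(T-t)u(0,t)=\lim_{t\nearrow T}(T-t)\|u(\cdot,t)\|_{L^\infty(\Omega)}=\frac1{1-\mu}.
\]
\end{theorem}

\paragraph{Main ideas.}
The proofs in \cite{W18,BFL,F21} control the dampening by the aggregation term at each fixed time. For $\kappa<2$, we use instead that the loss of mass is governed by $\int u^{\kappa-1}(0,t)\dd t$, which is small if $u(0,\cdot)$ starts large and grows almost as fast as a solution of $M'=M^2$. To prove such growth we consider
\[
 z\defs r^{-n}\int_0^r\sigma^{n-1}u(\sigma,t)\dd\sigma,\qquad s\defs\frac{r^2}4,\qquad Y\defs\frac1z,\qquad G\defs Y_s .
\]
Up to lower order terms, $h\defs Y(0,\cdot)=\frac n{u(0,\cdot)}$ satisfies $h'=\frac{n+2}2G(0,\cdot)-n$, so an upper bound for $G$ is needed. The value $G\equiv1$ is distinguished: for the undamped system it corresponds to the steady states if $n=2$ and to the explicit self-similar solution of \cite{BCKSV} if $n\ge3$. We show that for suitable $\chi$ the inequality
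\[
 G<1+\delta Y^\eps\chi(s/Y)-h^{\frac{2-\kappa}2}
\]
is preserved. It makes $h$ decrease, and the time derivative of its last term then absorbs the dampening. In the plane, where the blow-up of the undamped system is not self-similar \cite{HV}, we take $\eps>0$. Applying the maximum principle to such first-order expressions goes back to Friedman and McLeod \cite{FM}; Souplet and Winkler \cite{SW} did so with $z$ in order to bound blow-up profiles of the undamped system.

For $\kappa=2$, we build on the observation of \cite{LWZ} that a sufficiently flat blow-up core is wider than the diffusive scale when $\frac1{n(1-\mu)}<\frac12$, which is the condition in \eqref{eq:b}. Unlike \cite{LWZ}, we construct no profile. We linearize around the constant solution and remove finitely many modes topologically, as is classical for the semilinear heat equation \cite{BK,MZ}. Two explicit barriers then control the solution up to the boundary.

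Section~\ref{sec:prelim} collects basic facts, including global existence in the remaining cases. We derive the equations for $G$ in Section~\ref{sec:G} and prove Theorem~\ref{th:sub} in Section~\ref{sec:sub}. Section~\ref{sec:quad} contains the proofs of Theorems~\ref{th:quad} and~\ref{th:main}.

\section{Preliminaries}\label{sec:prelim}
We normalize $v$ by $\intom v=0$, set $\omega_n\defs|\partial B_1|$ and write radial functions as functions of $r=|x|$.

\begin{lemma}\label{lm:local}
For each positive $u_0\in C^0(\Ombar)$, there are $\tmax\in(0,\infty]$ and a unique classical solution of \eqref{prob} with $0<u\in C^0(\Ombar\times[0,\tmax))\cap C^\infty(\Ombar\times(0,\tmax))$ such that $\|u(\cdot,t)\|_{L^\infty(\Omega)}\to\infty$ as $t\nearrow\tmax$ if $\tmax<\infty$. It satisfies
\begin{align}\label{eq:mass}
 \intom u(\cdot,t)\le\e^{\lambda t}\intom u_0\qquad\text{for }t\in(0,\tmax).
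\end{align}
If $T<\tmax$ and $u_{0k}\to u_0$ uniformly, the corresponding solutions exist on $[0,T]$ for large $k$ and converge uniformly to $u$ there. If $u_0$ is radial, so is the solution, and under \eqref{eq:u0} we have $u_r\le0$.
\end{lemma}
\begin{proof}
Existence, uniqueness, continuous dependence and smoothness follow from the usual contraction argument and parabolic regularity, cf.\ \cite[Lemma~1.1]{W11}, and an integration gives \eqref{eq:mass}. The last claim is \cite[Lemma~3.2]{F21}. Its proof, the maximum principle for the equation satisfied by $u_r$, does not depend on the dimension; for $n=2$ see also \cite[Lemma~3.7]{F20}.
\end{proof}

The necessity part of Theorem~\ref{th:main} is essentially known \cite{TW,KaSt}. As our second equation is different, we include a proof.

\begin{lemma}\label{lm:global}
If neither \eqref{eq:a} nor \eqref{eq:b} holds, then $\tmax=\infty$ for every positive $u_0\in C^0(\Ombar)$.
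\end{lemma}
\begin{proof}
Suppose $\tmax<\infty$. It suffices to bound $\nabla v$, since the standard estimates for the Neumann heat semigroup then bound $u$. For $n=1$, this bound follows from \eqref{eq:mass}. For $n\ge2$, there are $\lambda'\ge0$ and $\mu'>0$ with $\mu'\ge\frac{n-2}n$ and $\lambda u-\mu u^\kappa\le\lambda'u-\mu'u^2$. Hence for $p\ge1$,
\begin{align}\label{eq:lp}
 \ddt\intom u^p+\frac{4(p-1)}p\intom|\nabla u^{\frac p2}|^2\le(p-1-p\mu')\intom u^{p+1}+p\lambda'\intom u^p .
\end{align}
The choice $p=\frac n2$ shows $u\in L^q(\Omega\times(0,\tmax))$ for $q\defs\frac n2+1$, directly if $n=2$ and by the embedding $L^\infty_tL^2_x\cap L^2_tW^{1,2}_x\hookrightarrow L^{2+4/n}_{x,t}$ if $n\ge3$. Next let $p=n+1$ and $g\defs u^{p/2}$. The inequalities of H\"older, Gagliardo--Nirenberg and Young give
\[
 p\intom u^{p+1}\le C\|u\|_{L^q}\|g\|_{W^{1,2}}^{n/q}\|g\|_{L^2}^{2/q}\le\|g\|_{W^{1,2}}^2+C'\|u\|_{L^q}^q\|g\|_{L^2}^2 .
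\]
By \eqref{eq:lp} and Gr\"onwall's lemma, $u$ is bounded in $L^{n+1}(\Omega)$, so that $\nabla v$ is bounded.
\end{proof}

\section{The reciprocal mean \texorpdfstring{$Y$}{Y} and its derivative \texorpdfstring{$G$}{G}}\label{sec:G}
Let $n\ge2$ and assume \eqref{eq:u0}. We use the following normalization of the mass accumulation function of \cite{JL}, together with a mean death rate:
\[
 z(r,t)\defs\int_0^1\sigma^{n-1}u(\sigma r,t)\dd\sigma=\frac1{\omega_nr^n}\int_{B_r}u(\cdot,t),\qquad
 A(r,t)\defs\frac{\mu\int_{B_r}u^\kappa(\cdot,t)}{\int_{B_r}u(\cdot,t)} .
\]
Regarding these as functions of $s\defs\frac{r^2}4\in[0,\frac{R^2}4)$ and $t$, we set
\[
 Y\defs\frac1z,\qquad G\defs Y_s=-\frac{2z_r}{rz^2},\qquad \xi\defs\frac sY=\frac1{4\omega_nr^{n-2}}\int_{B_r}u,\qquad h(t)\defs Y(0,t)=\frac n{u(0,t)},
\]
and $E\defs A+\ol m-\lambda$. Since smooth radial functions are smooth functions of $r^2$, all of them are smooth up to $s=0$ for $t>0$. By local Schauder estimates, $D^2u$ is continuous in $\Omega\times[0,\tmax)$, so $G$ is also continuous up to $t=0$.

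\begin{lemma}\label{lm:Y}
We have
\begin{align}\label{eq:signs}
 G\ge0,\qquad \xi G<\frac n2,\qquad 0\le A\le\mu\Big(\frac nh\Big)^{\kappa-1},\qquad A_s\le0
\end{align}
and, for $t>0$,
\begin{align}\label{eq:Y}
 Y_t=sY_{ss}+\frac{n+2}2G-n+2\xi G(1-G)-\frac{2\ol m}nsG+EY .
\end{align}
In particular,
\begin{align}\label{eq:h}
 h'=\frac{n+2}2G(0,\cdot)-n+E(0,\cdot)h .
\end{align}
\end{lemma}
\begin{proof}
From $u_r\le0$ we get $z_r\le0$ and $\mu u^{\kappa-1}\le A\le\mu u^{\kappa-1}(0,\cdot)$, whence $A_r=\frac u{rz}(\mu u^{\kappa-1}-A)\le0$. Moreover, $0<u=nz+rz_r=(n-2\xi G)z$. This proves \eqref{eq:signs}. Since $v_r=(\frac{\ol m}n-z)r$, integrating the first equation in \eqref{prob} over $B_r$ yields
\begin{align}\label{eq:z}
 z_t=z_{rr}+\frac{n+1}rz_r+(nz+rz_r)\Big(z-\frac{\ol m}n\Big)+(\lambda-A)z .
\end{align}
As $\partial_r^2+\frac{n+1}r\partial_r=s\partial_s^2+\frac{n+2}2\partial_s$ and $r\partial_r=2s\partial_s$, multiplication by $-Y^2$ gives \eqref{eq:Y}.
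\end{proof}

The inequality $G\ge0$ is equivalent to the key estimate $w_s\le\frac ws$ of \cite{F21}. To bound $G$ from above, we introduce the linear operators
\[
 \cP f\defs Y\Big(f_t-sf_{ss}-\Big(\frac{n+4}2+2\xi(1-2G)-\frac{2\ol m}ns\Big)f_s\Big),\qquad
 \cL f\defs\cP f+2G(1-\xi G)f .
\]

\begin{lemma}\label{lm:L}
Let $\eps\ge0$, $\chi\in C^2([0,\infty))$ and $\tilde E\defs E-\frac{2\ol m}n$. Then for $t>0$,
\begin{align}
 \cL(1-G)&=-\tilde EYG-Y^2A_s\ge-\tilde EYG,\label{eq:LG}\\
 \cL\big(Y^\eps\chi(\xi)\big)&=Y^\eps\Lambda(\xi,G)+Y^{1+\eps}\big(\eps E\chi(\xi)-\tilde E\xi\chi'(\xi)\big),\label{eq:Lchi}
\end{align}
where
\begin{align}\label{eq:Lambda}
 \Lambda(x,g)\defs{}&-x(1-xg)^2\chi''(x)+\Big((n-2)x-\frac{n+4}2+7xg-4x^2g^2-2\eps xg(1-xg)\Big)\chi'(x)\notag\\
 &+\Big(2g(1-xg)+\eps\big((3-\eps)xg^2-g-n\big)\Big)\chi(x).
\end{align}
\end{lemma}
\begin{proof}
Differentiating \eqref{eq:Y} and using $Y\xi_s=1-\xi G$, we find $\cP G=2G(1-\xi G)(1-G)+\tilde EYG+Y^2A_s$, which gives \eqref{eq:LG}. Next, we note the rules
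\[
 \cP(f_1f_2)=f_1\cP f_2+f_2\cP f_1-2sYf_{1s}f_{2s},\qquad \cP(\psi(f))=\psi'(f)\cP f-sY\psi''(f)f_s^2 .
\]
By \eqref{eq:Y}, $\cP Y=Y(2\xi G^2-G-n+EY)$. The first rule, applied to $s=\xi Y$, therefore shows
\[
 \cP\xi=(n-2)\xi-\frac{n+4}2+7\xi G-4\xi^2G^2-\tilde E\xi Y,
\]
and the second one yields
\[
 \cP(Y^\eps)=\eps Y^\eps\big((3-\eps)\xi G^2-G-n+EY\big),\qquad \cP(\chi(\xi))=\chi'(\xi)\cP\xi-\xi(1-\xi G)^2\chi''(\xi).
\]
Since $2sY(Y^\eps)_s(\chi(\xi))_s=2\eps Y^\eps\xi G(1-\xi G)\chi'(\xi)$, we arrive at \eqref{eq:Lchi}.
\end{proof}

\begin{remark}\label{rm:8pi}
For $n=2$ and any radial solution, $\xi=\frac1{8\pi}\int_{B_r}u$ is nondecreasing in $s$, and \eqref{eq:z} becomes
\begin{align}\label{eq:xi}
 \xi_t=s\xi_{ss}+2\xi\xi_s-\ol ms\xi_s+(\lambda-A)\xi .
\end{align}
If $\lambda=0$ and $\intom u_0\le8\pi$, then the mass is strictly decreasing. From any positive time on, comparison with the supersolution $\frac s{\ell+s}$ for small $\ell>0$ thus bounds $z$ and hence $\nabla v$. Such solutions are global.
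\end{remark}

\section{A barrier for \texorpdfstring{$G$}{G}: blow-up for \texorpdfstring{$\kappa<2$}{subquadratic dampening}}\label{sec:sub}
In this section, we assume \eqref{eq:a} and fix
\[
 \alpha\defs2-\kappa\in(0,1),\qquad \eps\defs\frac\alpha4\ \text{ if }n=2,\qquad\eps\defs0\ \text{ if }n\ge3 .
\]
We first choose $\chi$ so that the leading term in \eqref{eq:Lchi} is positive when $G$ is close to $1$.

\begin{lemma}\label{lm:chi}
There are $\theta\in(0,1)$, $c_0>0$ and a compactly supported $\chi\in C^2([0,\infty))$, with $\chi(0)<0$ if $n=2$, such that
\[
 \Lambda(x,g)\ge c_0\qquad\text{whenever }x\ge0,\ |g-1|\le\theta\text{ and }xg\le\frac n2 .
\]
\end{lemma}
\begin{proof}
It suffices to find $\chi\in C^2([0,\frac n2])$ with $\Lambda(\cdot,1)>0$ in $[0,\frac n2]$ and the stated sign at $0$. By continuity, any compactly supported $C^2$ extension then has the desired property.

\emph{The case $n\ge3$.} For $\chi(x)=n+x$ we have $\Lambda(x,1)=\frac{3n-4}2+(7-n)x-6x^2$. This concave function is positive at $0$ and equals $\frac{n-2}2>0$ at $1$, so it is positive in $[0,x_1]$ for some $x_1\in(1,\frac n2)$. In $[x_1,\frac n2]$, the coefficient of $\chi''$ in $\Lambda(x,1)$ does not vanish. There we continue $\chi$ as the solution of the linear ODE $\Lambda(x,1)=\Lambda(x_1,1)$ with $\chi(x_1)=n+x_1$ and $\chi'(x_1)=1$. The resulting function is of class $C^2$.

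\emph{The case $n=2$.} Here
\[
 \Lambda(x,1)=-x(1-x)^2\chi''+(1-x)\big((4-2\eps)x-3\big)\chi'+\big(2(1-x)+\eps((3-\eps)x-3)\big)\chi .
\]
For $x<1$, the substitution $\chi=-(1-x)^\eps\Psi$ turns this into
\begin{align}\label{eq:factor}
 \Lambda(x,1)=(1-x)^{1+\eps}\big(x(1-x)\Psi''+(3-4x)\Psi'-2\Psi\big)=(1-x)^{1+\eps}V',
\end{align}
where $V\defs(1-x)(x\Psi'+2\Psi)$. The function $V_\star(x)\defs\frac\eps x(1-x)^{-\eps}$ has positive derivative in $(\frac1{1+\eps},1)$. We fix $x_1$ in this interval with $\eps\int_0^{x_1}\frac x{1-x}\dd x>1$, and consider the convex set of all positive $V\in C^\infty([0,1))$ with $V'>0$ and $V=V_\star$ in $[x_1,1)$. On this set, $\int_0^{x_1}\frac{xV(x)}{1-x}\dd x$ has infimum $0$ and supremum
\[
 V_\star(x_1)\int_0^{x_1}\frac x{1-x}\dd x>(1-x_1)^{-\eps}.
\]
We may thus pick $V$ for which this integral equals $(1-x_1)^{-\eps}$, and define
\[
 \Psi(x)\defs\frac1{x^2}\int_0^x\frac{\sigma V(\sigma)}{1-\sigma}\dd\sigma=\int_0^1\frac{\sigma V(\sigma x)}{1-\sigma x}\dd\sigma .
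\]
Then $\Psi$ is smooth and positive in $[0,1)$ with $(1-x)(x\Psi'+2\Psi)=V$. Hence $\chi(0)<0$, and $\Lambda(\cdot,1)>0$ in $[0,1)$ by \eqref{eq:factor}. In $[x_1,1)$ we have $x^2\Psi=(1-x)^{-\eps}$, that is, $\chi=-x^{-2}$. So $\chi$ is smooth up to $x=1$, and $\Lambda(1,1)=-\eps^2\chi(1)=\eps^2>0$.
\end{proof}

The following criterion is the core of our argument.

\begin{lemma}\label{lm:crit}
Let $r_1\in(0,R)$, $\gamma\in(0,1)$ and $m_0\ge m_1>2n\omega_nr_1^{n-2}$. There is $M>0$ such that $\tmax\le\frac12$ whenever $u_0$ satisfies \eqref{eq:u0} and
\[
 \intom u_0\le m_0,\qquad\int_{B_{r_1}}u_0\ge m_1,\qquad G(\cdot,0)\le\gamma\ \text{ in }\Big[0,\frac{r_1^2}4\Big],\qquad u_0(0)>M .
\]
\end{lemma}
For $n=2$, the condition on $m_1$ reads $m_1>8\pi$.
\begin{proof}
We fix $r_2\in(r_1,R)$ and $m_2$ with $2n\omega_nr_2^{n-2}<m_2<m_1$ and set $s_2\defs\frac{r_2^2}4$. Let $\chi,\theta,c_0$ be as in Lemma~\ref{lm:chi}. Increasing $\gamma$ and decreasing $\theta$, we may assume $\gamma\ge2n\omega_nr_2^{n-2}/m_2$ and $\theta<1-\gamma$. By the definition of $\xi$ and \eqref{eq:signs},
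\begin{align}\label{eq:outer}
 r\le r_2\ \text{ and }\int_{B_r}u(\cdot,t)\ge m_2\qquad\text{imply}\qquad \xi\ge\frac n{2\gamma},\quad G\le\gamma,\quad Y\le s_2\quad\text{at }\Big(\frac{r^2}4,t\Big).
\end{align}
We fix $\delta>0$ with $\delta s_2^\eps\|\chi\|_{L^\infty}\le\min\{\frac\theta2,\frac1{2(n+2)}\}$ and put
\[
 J\defs1-G+\delta Y^\eps\chi(\xi)-h^{\frac\alpha2}.
\]
Let $M\defs n/h_\star$, where $h_\star\in(0,1)$ satisfies $h_\star^{\alpha/2}\le\frac\theta2$ and will be decreased finitely many times. The positive constants $c_i$ below depend neither on $h_\star$ nor on $u_0$. Consider the conditions
\begin{align}\label{eq:boot}
 h(t)<h_\star,\qquad\int_{B_{r_2}}u(\cdot,t)>m_2,\qquad J(\cdot,t)>0\ \text{ in }[0,s_2].
\end{align}
If the first two hold at some $t\le1$, then \eqref{eq:mass}, \eqref{eq:signs} and \eqref{eq:outer} give
\begin{align}\label{eq:bounds}
 h\le Y\le s_2,\qquad |J-(1-G)|\le\theta,\qquad |E|+|\tilde E|\le c_1h^{\alpha-1}\qquad\text{in }[0,s_2]\times\{t\},
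\end{align}
so that $J>0$ wherever $G\le\gamma$. In particular, \eqref{eq:boot} holds at $t=0$, where we use \eqref{eq:outer} for $r\in[r_1,r_2]$. Let $T\in(0,\min\{1,\tmax\}]$ be maximal such that \eqref{eq:boot} holds in $[0,T)$.

\emph{Step 1: $h$ decreases.} In $(0,T)$, \eqref{eq:h} and $J(0,\cdot)>0$ yield
\[
 h'\le-\frac{n-2}2+\frac{n+2}2\delta\chi(0)h^\eps+c_1h^\alpha .
\]
The first two terms add up to $-2\delta|\chi(0)|h^\eps$ if $n=2$ and to at most $-\frac14$ if $n\ge3$. Since $\eps<\alpha$, for small $h_\star$ we obtain
\begin{align}\label{eq:hdec}
 h'\le-c_2h^\eps\ \text{ in }(0,T)\qquad\text{and hence}\qquad T\le\int_0^Th^{\alpha-1}\dd t\le\frac{h_\star^{\alpha-\eps}}{c_2(\alpha-\eps)}\le\frac12 .
\end{align}

\emph{Step 2: little mass is lost.} Let $\psi\in C_c^\infty(B_{r_2})$ with $0\le\psi\le1$ and $\psi=1$ in $B_{r_1}$. By \eqref{eq:mass}, $v_r=(\frac{\ol m}n-z)r$ is bounded independently of $u_0$ for $r\ge r_1$ and $t\le1$. Therefore
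\[
 \ddt\intom u\psi\ge\intom u(\Delta\psi+\nabla v\cdot\nabla\psi)-\mu\intom u^\kappa\ge-c_3h^{\alpha-1}\qquad\text{in }(0,T).
\]
For small $h_\star$, \eqref{eq:hdec} thus implies $\int_{B_{r_2}}u\ge\frac{m_1+m_2}2$ in $(0,T)$.

\emph{Step 3: $J$ stays positive.} Suppose that $T<\tmax$. By Steps 1 and 2, $T<1$ and the first two conditions in \eqref{eq:boot} still hold at $T$. Hence $J(\cdot,T)\ge0$ has a zero $s_0$, and $s_0<s_2$ by \eqref{eq:outer} and \eqref{eq:bounds}. At $(s_0,T)$ we have $J_t\le0$, and either $s_0>0$, $J_s=0$, $J_{ss}\ge0$ or $s_0=\xi=0$, $J_s\ge0$. In both cases $\cL J\le0$.

On the other hand, $|G-1|\le\theta$ at this point by \eqref{eq:bounds}, so $\Lambda(\xi,G)\ge c_0$ and $2G(1-\xi G)\le4$. Lemma~\ref{lm:L}, \eqref{eq:bounds}, \eqref{eq:hdec} and $Y^\eps\ge h^\eps\ge h^{\alpha/4}$ show
\begin{align*}
 \cL J&\ge\delta c_0Y^\eps-c_4Yh^{\alpha-1}-\frac\alpha2Yh^{\frac\alpha2-1}h'-4h^{\frac\alpha2}\\
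 &\ge h^{\frac\alpha4}\big(\delta c_0-4h^{\frac\alpha4}\big)+Yh^{\frac{3\alpha}4-1}\Big(\frac{\alpha c_2}2-c_4h^{\frac\alpha4}\Big).
\end{align*}
For small $h_\star$ this is positive, a contradiction. Thus $\tmax=T\le\frac12$.
\end{proof}

For $n\ge3$, the criterion applies directly to concentrated data.

\begin{proof}[Proof of Theorem~\ref{th:sub} for $n\ge3$]
Fix $r_1\in(0,R)$ with $2n\omega_nr_1^{n-2}\le\frac{m_1}2$ and let $\varrho<r_1$ and $t=0$. For $r\in[\varrho,r_1]$, we have $\xi\ge n$ and hence $G\le\frac12$. For $r\le\varrho$, \eqref{eq:conc} gives $z\ge m_1\omega_n^{-1}\varrho^{-n}$ and $|z_r|\le K\varrho^{-n-2}r$, so $G\le2K\omega_n^2m_1^{-2}\varrho^{n-2}$. As $u_0(0)\ge m_1/|B_\varrho|$, Lemma~\ref{lm:crit} applies with $\gamma=\frac12$ if $\varrho$ is small. By Lemma~\ref{lm:local}, $u(0,t)=\|u(\cdot,t)\|_{L^\infty(\Omega)}\to\infty$.
\end{proof}

In the plane, concentrating a profile does not change the size of $G$. We show that the evolution itself brings $G$ below $1$.

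\begin{proof}[Proof of Theorem~\ref{th:sub} for $n=2$]
Again it suffices to show $\tmax<\infty$. If the claim fails, there are $\varrho_k\to0$ and corresponding data with global solutions $u^{(k)}$. The functions $u_k(x,t)\defs\varrho_k^2u^{(k)}(\varrho_kx,\varrho_k^2t)$ solve \eqref{prob} in $B_{R/\varrho_k}$ with coefficients $\lambda_k=\varrho_k^2\lambda\to0$ and $\mu_k=\varrho_k^{2\alpha}\mu\to0$. We mark the associated quantities by an index $k$; the values of $G$ and $\xi$ are unchanged by this scaling. We have $\ol m_k\to0$ locally uniformly, $h_k(0)\ge\frac2K$, and $\xi_k(s,0)\ge\frac{m_1}{8\pi}$ for $s\ge\frac14$.

\emph{Step 1: $h_k$ reaches every small level in bounded time.} Fix $\ell>\frac14$ with $\xi_\star\defs(1-\frac1{4\ell})^2\frac{m_1}{8\pi}>1$. Similarly as in \cite{W18,F21}, we use the moment
\[
 \phi_k(t)\defs\frac2{\ell^2}\int_0^\ell(\ell-s)\xi_k(s,t)\dd s\le\xi_k(\ell,t)\le\frac{m_0\e^{\lambda_kt}}{8\pi},
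\]
which satisfies $\phi_k(0)\ge\xi_\star$. Integration by parts gives
\[
 \int_0^\ell(\ell-s)(s\xi_{kss}+2\xi_k\xi_{ks})\dd s=\ell\big(\xi_k(\ell,t)-1\big)+\int_0^\ell(\xi_k-1)^2\dd s .
\]
With \eqref{eq:xi} and $s\xi_{ks}=\xi_k(1-\xi_kG_k)\le\xi_k$, we infer
\[
 \phi_k'\ge\frac2\ell(\phi_k-1)-\Big(\ol m_k+\mu_k\Big(\frac2{h_k}\Big)^{\kappa-1}\Big)\phi_k .
\]
Given $c\in(0,\frac1K]$, let $t_k\le\infty$ be the first time with $h_k=c$, and let $T_1\defs\frac{\ell m_0}{\xi_\star-1}$. For large $k$, the subtracted term is at most $\frac{\xi_\star-1}\ell$ in $[0,\min\{t_k,T_1\}]$, so that $m_0\ge\phi_k(t)\ge\xi_\star+\frac{\xi_\star-1}\ell t$ there. Consequently $t_k<T_1$ and, using also \eqref{eq:h},
\begin{align}\label{eq:k}
 \xi_k(\ell,\cdot)\ge\xi_\star,\qquad c\le h_k\le Y_k(\ell,\cdot)\le\ell,\qquad h_k'\ge-2-\lambda_k\ell\ge-3\qquad\text{in }(0,t_k].
\end{align}
In particular, $t_k\ge\frac1{3K}$.

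\emph{Step 2: passage to the limit.} Up to time $t_k$ we have $u_k\le\frac2c$ and $|\nabla v_k|\le\frac{|x|}c$. By interior parabolic $L^p$ and Schauder estimates, along a subsequence $t_k\to t_\star\ge\frac1{3K}$ and $u_k$ converges in $C^{2,1}_{\rm loc}(\R^2\times(0,t_\star))$. Quantities without index now refer to the limit $u$. It is a smooth solution of $u_t=\Delta u+zx\cdot\nabla u+u^2$, and it is positive by \eqref{eq:k} and the strong maximum principle. So Lemmas~\ref{lm:Y} and~\ref{lm:L} hold for it with $\lambda=\mu=\ol m=0$. From \eqref{eq:k} we also get $h(t)\le c+3(t_\star-t)$.

The function $\eta\defs Y-s=(1-\xi)Y$ satisfies $\eta(\ell,\cdot)<0$ and, as $\xi G<1$,
\begin{align}\label{eq:eta}
 \eta_s=G-1<0\qquad\text{wherever }\eta\le0 .
\end{align}
We first carry out the above with $c=\frac1K$ and set $t_0\defs\frac1{4K}$. By \eqref{eq:eta} and compactness, there is a possibly smaller $c>0$ such that
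\begin{align}\label{eq:t0}
 \eta_s(s,t_0)<0\qquad\text{for all }s\in[0,\ell]\text{ with }\eta(s,t_0)\le2c .
\end{align}
We repeat the construction with this $c$ along a further subsequence, which does not change the limit at $t_0$. Then we fix $t_0<t_1<t_2<t_\star$ with $\eta(0,t_1)=h(t_1)<2c$.

\emph{Step 3: $G<1$ at time $t_2$.} By \eqref{eq:Y}, $\eta_t=\eta_{rr}+\frac3r\eta_r-2\frac{Y_r}Y\eta_r$. For $a\in(0,2c)$, the function $f\defs(\eta-a)/Y$ is therefore a radial solution of an equation $f_t=\Delta f+qf$ with bounded $q$ in a four-dimensional ball, for $t\in[t_0,t_1]$, and it is negative on the boundary $s=\ell$. By Sturm's theorem for radial solutions (see \cite{CP}), its number of sign changes in $[0,\ell]$ does not increase in time. By \eqref{eq:t0} this number is at most one at $t_0$, and hence at $t_1$.

Suppose that $\eta(s_1,t_1)<\eta(s_2,t_1)$ for some $0\le s_1<s_2\le\ell$. We may assume that $s_1$ minimizes $\eta(\cdot,t_1)$ over $[0,s_2]$. Then $\eta(s_1,t_1)<2c$ and $\eta_s(s_1,t_1)\ge0$, so $\eta(s_1,t_1)>0$ by \eqref{eq:eta}. For $a$ slightly above $\eta(s_1,t_1)$, the signs of $f(\cdot,t_1)$ at $s_1,s_2,\ell$ are $-,+,-$, which is impossible.

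Thus $G(\cdot,t_1)\le1$ in $[0,\ell]$, and also $G(\ell,\cdot)<1$. As $\cL(1-G)=0$ is a linear uniformly parabolic equation for a radial function in a six-dimensional ball, the strong maximum principle gives $G(\cdot,t_2)<1$ in $[0,\ell]$.

\emph{Step 4: conclusion.} By the convergence in Step 2, there is $\gamma\in(1/\xi_\star,1)$ with $G_k(\cdot,t_2)\le\gamma$ in $[0,\ell]$ for large $k$. For $s\ge\ell$, the same bound follows from $G_k<1/\xi_k\le1/\xi_\star$. The function $u^{(k)}(\cdot,\varrho_k^2t_2)$ satisfies \eqref{eq:u0}, has total mass at most $2m_0$, has mass at least $8\pi\xi_\star$ in $B_{R/2}$, and is at least $2\ell^{-1}\varrho_k^{-2}$ at the origin. For large $k$, Lemma~\ref{lm:crit} shows that $u^{(k)}$ is not global, a contradiction.
\end{proof}

\section{Almost constant solutions: blow-up for \texorpdfstring{$\kappa=2$}{quadratic dampening}}\label{sec:quad}
We now assume \eqref{eq:b} and fix $m_0>0$. The condition on $\mu$ ensures that
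\[
 a\defs1-\mu\in(0,1)\qquad\text{and}\qquad b\defs\frac12-\frac1{na}\in\Big(0,\frac12\Big).
\]
For $T=\e^{-\tau_0}<1$ and a radial solution with initial mass $m_0$, we set
\[
 y\defs\frac x{\sqrt{T-t}},\qquad\tau\defs-\ln(T-t),\qquad U(y,\tau)\defs a(T-t)u(x,t)-1>-1 .
\]
Let $\langle U\rangle(y,\tau)$ be the mean of $U(\cdot,\tau)$ over $B_{|y|}$. Since $u_t=\Delta u+(z-\frac{\ol m}n)x\cdot\nabla u+au^2+(\lambda-\ol m)u$, we have
\begin{align}\label{eq:U}
 U_\tau=\cA U+D\,y\cdot\nabla U+U^2+\e^{-\tau}(\lambda-\ol m)(1+U)\qquad\text{for }|y|<R\e^{\tau/2},
\end{align}
with vanishing normal derivative at $|y|=R\e^{\tau/2}$, where
\[
 \cA\defs\Delta-b\,y\cdot\nabla+1\qquad\text{and}\qquad D\defs\frac{\langle U\rangle}{na}-\frac{\ol m}n\e^{-\tau}.
\]
Here $0\le\ol m\le\e^\lambda m_0/|\Omega|$ by \eqref{eq:mass}.

The operator $\cA$ is self-adjoint in the space $L^2_\rho$ of radial functions with weight $\rho(y)\defs\e^{-b|y|^2/2}$, whose norm we denote by $\|\cdot\|$. Rescaled Laguerre polynomials form an orthonormal basis $(p_i)_{i\ge0}$ with $\cA p_i=(1-2ib)p_i$, where $p_i$ has degree $i$ in $|y|^2$ and is chosen with positive leading coefficient. Let $j$ be the smallest integer with $2jb>1$, and fix
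\[
 \beta\defs2jb-1\in(0,2b]\subset(0,1),\qquad\sigma'\defs\min\{2\beta,1\},\qquad\sigma\in(\beta,\sigma'),\qquad N\defs2j+2 .
\]
We look for a solution with $U\approx-\e^{-\beta\tau}p_j$. To this end, we choose $L\ge1$ and then $K_0$ such that
\begin{align}\label{eq:LK}
 \frac{N(N+n-2)}{L^2}\le\frac b2,\qquad
 \begin{cases}
  1+|p_j|\le K_0&\text{for }|y|\le L,\\
  p_j\ge3\ \text{ and }\ 3\sum_{i=0}^j|p_i|\le K_0|y|^N&\text{for }|y|\ge L.
 \end{cases}
\end{align}
For $d\in\mathcal B\defs\{d\in\R^{j+1}:|d|\le2\}$ we define
\[
 Q_d\defs-\e^{-\beta\tau_0}p_j+\e^{-\sigma\tau_0}\sum_{i=0}^jd_ip_i,\qquad
 u_0^d(x)\defs\frac1{aT}\exp\Big(Q_d\Big(\frac x{\sqrt T}\Big)\Big)+c_d,
\]
where the constant $c_d$ is determined by $\intom u_0^d=m_0$. From now on, $\tau_0$ is sufficiently large, and $C$ denotes constants independent of $\tau_0$, $d$ and the time interval considered. We fix a radial $\zeta_0\in C_c^\infty(\Omega;[0,1])$ with $\zeta_0=1$ in $B_{R/2}$, let $\zeta(y,\tau)\defs\zeta_0(\e^{-\tau/2}y)$, and set, for the solution starting from $u_0^d$,
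\[
 W\defs\zeta U+\e^{-\beta\tau}p_j\quad\text{in }\R^n,\qquad\Phi(d,\tau)\defs\e^{\sigma\tau}\Big(\int_{\R^n}W(\cdot,\tau)p_i\rho\Big)_{i=0,\dots,j}.
\]

\begin{lemma}\label{lm:init}
The functions $u_0^d$ are smooth and positive and depend continuously on $d\in\mathcal B$. Moreover,
\begin{gather}
 -K_0\e^{-\beta\tau_0}|y|^N\le U(y,\tau_0)\le-\e^{-\beta\tau_0}\qquad\text{for }L\le|y|\le R\e^{\tau_0/2},\label{eq:init1}\\
 \Big|W(y,\tau_0)-\e^{-\sigma\tau_0}\sum_{i=0}^jd_ip_i(y)\Big|\le C\e^{-\sigma'\tau_0}(1+|y|)^{2N}\qquad\text{for }y\in\R^n.\label{eq:init2}
\end{gather}
In particular, $|\Phi(d,\tau_0)-d|\le\frac12$.
\end{lemma}
\begin{proof}
Since $\sigma>\beta$, we have $Q_d\le1$ everywhere and $Q_d\le-\frac23\e^{-\beta\tau_0}p_j\le-2\e^{-\beta\tau_0}$ for $|y|\ge L$. As $\frac\beta{2j}<b$, it follows that
\[
 \intom(u_0^d-c_d)\le C\e^{(1-\frac n2+\frac{n\beta}{2j})\tau_0}\le C\e^{(1-\frac1a)\tau_0}<m_0 .
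\]
Hence $0<c_d\le m_0/|\Omega|$, which proves the first claim. Now $U(\cdot,\tau_0)=\e^{Q_d}-1+ac_d\e^{-\tau_0}\ge Q_d$, so \eqref{eq:init1} follows from \eqref{eq:LK}, the upper bound for $Q_d$ and $\beta<1$. The left-hand side of \eqref{eq:init2} equals $|\zeta U-Q_d|$, and at $\tau_0$ we have $|U-Q_d|\le CQ_d^2+C\e^{-\tau_0}$ and $1-\zeta\le C\e^{-\tau_0}|y|^2$. This gives \eqref{eq:init2}.
\end{proof}

Let $\tau_d\in(\tau_0,\infty]$ correspond to the time $\min\{T,\tmax\}$. By Lemma~\ref{lm:local}, the set $\{(d,\tau):\tau_0\le\tau<\tau_d\}$ is relatively open in $\mathcal B\times[\tau_0,\infty)$, and $\Phi$ is continuous on it. Next, we show that a bound in $B_L$ controls $U$ everywhere.

\begin{lemma}\label{lm:outer}
Let $d\in\mathcal B$ and $\tau_1\in[\tau_0,\tau_d)$, and suppose that
\begin{align}\label{eq:H}
 |W|\le\e^{-\beta\tau}\qquad\text{in }\ol B_L\times[\tau_0,\tau_1].
\end{align}
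Then
\begin{align}\label{eq:Ubound}
 -K_0\e^{-\beta\tau}(1+|y|^N)\le U\le K_0\e^{-\beta\tau}\qquad\text{for }|y|\le R\e^{\tau/2},\ \tau\in[\tau_0,\tau_1].
\end{align}
\end{lemma}
\begin{proof}
By \eqref{eq:LK} and \eqref{eq:H}, we have $|U|\le K_0\e^{-\beta\tau}$ for $|y|\le L$ and $U\le-2\e^{-\beta\tau}$ for $|y|=L$. In the region $L\le|y|\le R\e^{\tau/2}$, we use the comparison principle and regard $D$ and $\ol m$ as given coefficients. The function $-\e^{-\beta\tau}$ is a supersolution of \eqref{eq:U}, because $\beta\e^{-\beta\tau}>0>-\e^{-\beta\tau}+\e^{-2\beta\tau}+C\e^{-\tau}$. In view of \eqref{eq:init1}, $U$ is thus negative in this region, and the upper bound follows.

Consequently, $|U|\le1$ and $ND\le\frac b2$ everywhere, and $U_\tau-\cA U-Dy\cdot\nabla U\ge-C\e^{-\tau}$. Since $Nb-1-\beta=2b$, the function $\underline U\defs-K_0\e^{-\beta\tau}|y|^N$ satisfies
\[
 \underline U_\tau-\cA\underline U-Dy\cdot\nabla\underline U=\Big(2b-ND-\frac{N(N+n-2)}{|y|^2}\Big)\underline U\le-bK_0\e^{-\beta\tau}\le-C\e^{-\tau}
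\]
for $|y|\ge L$. It lies below $U$ at $\tau=\tau_0$ and at $|y|=L$, and its normal derivative on the outer boundary is negative. Hence $\underline U\le U$ for $|y|\ge L$.
\end{proof}

These bounds make the nonlinear terms in \eqref{eq:U} negligible in $L^2_\rho$.

\begin{lemma}\label{lm:inner}
Under the assumptions of Lemma~\ref{lm:outer},
\begin{align}\label{eq:transv}
 \ddtau|\Phi(d,\tau)|^2>0\qquad\text{for all }\tau\in(\tau_0,\tau_1)\text{ with }|\Phi(d,\tau)|\ge\frac12 .
\end{align}
If in addition $|\Phi(d,\cdot)|\le1$ in $[\tau_0,\tau_1]$, then $|W|\le\frac12\e^{-\beta\tau}$ in $\ol B_L\times[\tau_0,\tau_1]$.
\end{lemma}
\begin{proof}
We have $\nabla\cdot(Dy)=\frac1aU-\ol m\e^{-\tau}$ and $(\partial_\tau-\cA)(\e^{-\beta\tau}p_j)=0$. Thus \eqref{eq:U} implies
\begin{align}\label{eq:W}
 W_\tau=\cA W+\nabla\cdot F+f\qquad\text{in }\R^n\times(\tau_0,\tau_1),
\end{align}
where $F\defs\zeta DUy-2U\nabla\zeta$ and
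\[
 f\defs\zeta\Big(\Big(1-\frac1a\Big)U^2+\e^{-\tau}(\lambda-\ol m+\lambda U)\Big)+U\big(\zeta_\tau+\Delta\zeta+(b-D)y\cdot\nabla\zeta\big).
\]
The terms containing derivatives of $\zeta$ are bounded and vanish unless $\e^{-\tau}|y|^2\ge\frac{R^2}4$. Together with \eqref{eq:Ubound}, which also holds for $\langle U\rangle$, this shows
\begin{align}\label{eq:Ff}
 |F|+|f|\le C\e^{-\sigma'\tau}(1+|y|)^{2N+1}.
\end{align}
Testing \eqref{eq:W} with $p_i\rho$, we obtain $|\partial_\tau\Phi_i-(\sigma+1-2ib)\Phi_i|\le C\e^{-(\sigma'-\sigma)\tau}$ for $i\le j$. As $\sigma+1-2ib\ge\sigma-\beta>0$, \eqref{eq:transv} follows.

Let $Z$ be the projection of $W$ onto the orthogonal complement of $p_0,\dots,p_j$. Then $\|\nabla Z\|^2\ge2(j+1)b\|Z\|^2\ge(1+\sigma')\|Z\|^2$. Testing with $Z\rho$ and using \eqref{eq:Ff}, $\sigma<\sigma'$ and Young's inequality, we find
\[
 \frac12\ddtau\|Z\|^2\le-\|\nabla Z\|^2+\|Z\|^2+C\e^{-\sigma'\tau}\|\nabla Z\|\le-\sigma\|Z\|^2+C\e^{-2\sigma'\tau}.
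\]
With \eqref{eq:init2}, this gives $\|Z\|\le C\e^{-\sigma\tau}$. If $|\Phi|\le1$, we conclude that $\|W\|\le C\e^{-\sigma\tau}$ in $[\tau_0,\tau_1]$.

Finally, let $I\defs[\max\{\tau_0,\tau-1\},\tau]$. The local maximum estimate for \eqref{eq:W} (see \cite[Section~III.8]{LSU}) bounds $\|W(\cdot,\tau)\|_{L^\infty(B_L)}$ by a constant multiple of
\[
 \sup_I\|W\|_{L^2(B_{L+1})}+\sup_{B_{L+1}\times I}(|F|+|f|),
\]
to which $\|W(\cdot,\tau_0)\|_{L^\infty(B_{L+1})}$ is added if $\tau_0\in I$. Each of these terms is at most $C\e^{-\sigma\tau}$, and $\sigma>\beta$.
\end{proof}

It remains to select $d$.

\begin{proof}[Proof of Theorem~\ref{th:quad}]
By \eqref{eq:init2}, the inequality \eqref{eq:H} is strict at $\tau_0$. Lemma~\ref{lm:inner} and a continuity argument therefore show, for $\tau_1\in[\tau_0,\tau_d)$:
\begin{align}\label{eq:trap}
 \text{if }|\Phi(d,\cdot)|\le1\text{ in }[\tau_0,\tau_1],\text{ then \eqref{eq:H} holds up to some time larger than }\tau_1 .
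\end{align}
Suppose that for every $d\in\mathcal B$ there is a first time $\tau^\star(d)\in[\tau_0,\tau_d)$ with $|\Phi(d,\tau^\star(d))|\ge1$. The function $\tau^\star$ is lower semicontinuous since $\Phi$ is continuous. If $|\Phi(d,\tau^\star(d))|=1$, then \eqref{eq:trap} and \eqref{eq:transv} show that $|\Phi(d,\cdot)|>1$ immediately after $\tau^\star(d)$; otherwise this is clear. So $\tau^\star$ is also upper semicontinuous.

Hence $d\mapsto\Phi(d,\tau^\star(d))$ is a continuous vector field on $\mathcal B$ without zeros. For $|d|=2$, Lemma~\ref{lm:init} gives $\tau^\star(d)=\tau_0$ and $\Phi(d,\tau_0)\cdot d>0$. This contradicts Brouwer's theorem.

Thus there is $d\in\mathcal B$ with $|\Phi(d,\cdot)|<1$ in $[\tau_0,\tau_d)$, and by \eqref{eq:trap}, \eqref{eq:Ubound} holds in this whole interval. The upper bound yields $u\le\frac2{a(T-t)}$, so $\tmax\ge T$ and $\tau_d=\infty$. Now \eqref{eq:Ubound} shows that both $U(0,\tau)$ and $\max U(\cdot,\tau)$ tend to $0$ as $\tau\to\infty$. These are the asserted limits, and they imply $\tmax=T$.
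\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Necessity is Lemma~\ref{lm:global}, and Theorem~\ref{th:quad} covers \eqref{eq:b}. Under \eqref{eq:a}, Lemma~\ref{lm:crit} already suffices. Given $m_0>m_\star$, choose $r_1\in(0,R)$ and $m_1$ with $2n\omega_nr_1^{n-2}<m_1<m_0$, and let
\[
 u_0(x)\defs\frac{nc_\ell\,\ell^2}{(\ell^2+|x|^2)^{\frac n2+1}},\qquad c_\ell\defs\frac{m_0}{\omega_n}\Big(1+\frac{\ell^2}{R^2}\Big)^{\frac n2},\qquad\ell>0 .
\]
At $t=0$ we have $z=c_\ell(\ell^2+r^2)^{-n/2}$, so $\intom u_0=m_0$ and $G=\frac{2n}{c_\ell}(\ell^2+r^2)^{\frac{n-2}2}$. For small $\ell$, this gives $G\le\frac{m_1}{m_0}<1$ for $r\le r_1$ as well as $\int_{B_{r_1}}u_0\ge m_1$. Since $u_0(0)\to\infty$ as $\ell\searrow0$, the solution blows up in finite time if $\ell$ is small enough.
\end{proof}

\end{document}
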